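\documentclass{amsart}
\usepackage{amsthm,amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{block}[thm]{}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Murphy's law for coverings of the plane]{Murphy's law for coverings of the plane\\ of fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{H}_d$ be the moduli stack of smooth surfaces with a finite morphism of degree $d$ onto $\PP^2$. We prove that, up to smooth parameters, every singularity of finite type over $\ZZ[1/2]$ appears on $\mathcal{H}_6$, and every reduced one appears on $(\mathcal{H}_3)_{\red}$. Similar statements hold in higher degrees. Every reduced singularity of finite type over $\ZZ[1/6]$ appears on the variety of irreducible plane curves whose only singular points are ordinary cusps. Every variety over $\Qbar$ is dominated by a component of the moduli of triple planes, and by a component of the variety of cuspidal curves. In every positive characteristic there is a smooth triple plane which does not lift to characteristic zero.
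\end{abstract}

\maketitle

\section*{Introduction}
The stack $\mathcal{H}_d$ classifies finite flat morphisms $X\to\PP^2$ of degree $d$, where $X$ is a smooth connected surface. It is the analogue, for the plane, of the Hurwitz spaces of a curve. The stack $\mathcal{H}_2$ is smooth and has unirational components. Miranda \cite{Mi} described triple coverings by a bundle of rank 2 and a cubic form, and Casnati and Ekedahl \cite{CE} extended this description. The families of triple planes of small branch degree have been studied by this method, and several are known to be unirational (see \cite{FPV}, \cite{CM}).

A general triple plane is branched along a curve whose only singular points are ordinary cusps. The study of $\mathcal{H}_3$ is therefore tied to the classical problem of describing the equisingular families of plane curves, surveyed in \cite{GLS}. Severi proved that the families of nodal curves are smooth. B.~Segre found families of cuspidal curves which are smooth, but of dimension larger than expected. Wahl \cite{Wa} found a non-reduced family of curves of degree 104 with 3636 nodes and 900 cusps.

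Vakil \cite{Va} proved that in characteristic $\neq2,3$ there is no restriction on the singularities of these spaces, provided one allows coverings of all degrees, respectively curves with both nodes and cusps. In his examples the degree of the covering depends on the singularity to be realized, and the branch curves have many nodes. This leaves open what happens for coverings of a fixed degree, and for curves without nodes. These are the problems considered here.

Let $\Lambda$ be a localization $\ZZ[1/N]$. Following \cite{Va}, a stack $\mathcal{X}$ \emph{satisfies Murphy's law over $\Lambda$} if, for every scheme $V$ of finite type over $\Lambda$ and every $x\in V$, there are a scheme $U$ and smooth morphisms $V\leftarrow U\to\mathcal{X}$ with $x$ in the image of $U$. We say that it does so \emph{up to nilpotents} if the same holds with $V_{\red}$ and $\mathcal{X}_{\red}$ in place of $V$ and $\mathcal{X}$. Let $\mathcal{M}$ be the stack of smooth projective surfaces with ample canonical sheaf. Let $\mathcal{C}$ be the disjoint union, over $\ZZ[1/6]$, of the equisingular families of irreducible plane curves whose only singular points are ordinary cusps.

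\begin{thm}\label{t1}
Let $d\geq3$.
\begin{enumerate}
\item $\mathcal{H}_d$ satisfies Murphy's law up to nilpotents over $\ZZ[1/(d-1)]$.
\item $\mathcal{H}_{2d}$ satisfies Murphy's law over $\ZZ[1/(2d-2)]$. In particular $\mathcal{H}_6$ satisfies Murphy's law over $\ZZ[1/2]$.
\end{enumerate}
In both cases one may use coverings $X\to\PP^2$ such that $\omega_X$ is very ample and $\mathcal{M}$ has the same singularity at $X$, up to smooth parameters.
\end{thm}

\begin{thm}\label{t2}
The scheme $\mathcal{C}$ satisfies Murphy's law up to nilpotents over $\ZZ[1/6]$.
\end{thm}

\begin{thm}\label{t3}
Let $\mathcal{X}$ be $\mathcal{H}_3\otimes\Qbar$ or $\mathcal{C}\otimes\Qbar$, with its reduced structure.
\begin{enumerate}
\item For every irreducible variety $V$ over $\Qbar$, some irreducible component of $\mathcal{X}$ has a dominant rational map to $V$. In particular there are components which are not unirational.
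\item $\mathrm{Gal}(\Qbar/\mathbb{Q})$ acts faithfully on the set of irreducible components of $\mathcal{X}$.
\end{enumerate}
\end{thm}

The bound $d\geq3$ in Theorem~\ref{t1}(i) is sharp. We do not prove that arbitrary non-reduced singularities appear on $\mathcal{H}_3$ or on $\mathcal{C}$. The construction used for these two spaces creates nilpotents of its own (see \S\ref{example}).

The proofs describe a covering by a section $f$ of $S^dE(m)$, where $E$ varies in a family of extensions. Parameter spaces of this form were used for coverings of curves by Kanev \cite{Ka}. We take $E$ very unstable, with quotient an ideal sheaf $I_Z$. The image of $f$ in $I_Z^d(m)$ defines a plane curve with $d$-fold points at $Z$, and the other coefficients of $f$ vary without obstruction. We then build such a curve from a line arrangement and apply Mn\"ev's theorem, which is also the starting point of \cite{Va}.

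Section~\ref{s1} deals with line arrangements. In Section~\ref{s2} we prove Murphy's law for curves whose singular points are all ordinary of multiplicity $d$. In Section~\ref{s3} we construct the coverings and determine their deformations. The three theorems are proved in Section~\ref{s4}, where we also obtain the non-liftable triple planes. Appendix~\ref{sA} proves the version we need of Wahl's comparison between a covering and its branch curve.

\begin{notation}
Schemes and stacks are locally of finite type over $\ZZ$, unless another base is indicated. The field $k$ is algebraically closed. An Artin ring is a local Artin algebra with residue field $k$ over $k$ itself (in characteristic 0) or over the Witt ring of $k$. A small extension is a surjection $A\to A'$ of Artin rings whose kernel $(\varepsilon)$ is isomorphic to $k$. We check that a morphism is smooth or \'etale at a $k$-point by the lifting criterion for small extensions. We write $\mathbf{P}(E)=\mathbf{Proj}(S(E))$. A curve has multiplicity $\geq\mu$ along a section $z$ if its equation lies in $I_z^\mu$.
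\end{notation}

\section{Preliminaries}\label{s1}

\begin{block}
Let $M$ be a simple matroid of rank 3 on $n$ elements. Its \emph{realization scheme} $\mathcal{R}(M)\subset(\PP^2_\ZZ)^n$ is defined by requiring the determinant $[P_i,P_j,P_l]$ to be zero for the dependent triples and invertible for the others. By duality $\mathcal{R}(M)$ also parameterizes arrangements of numbered lines. We use Mn\"ev's theorem in the following form (\cite{La} Th\'eor\`eme~I.14, \cite{Ca} Theorem~5.3; see also \cite{LV}).

\smallskip
\emph{For every nonempty affine scheme $V$ of finite type over $\ZZ$ there are a simple matroid $M$ of rank $3$ and a smooth surjective morphism $\mathcal{R}(M)\to V$.}
\smallskip

We need arrangements with no point of multiplicity greater than 3. Other sparse versions of Mn\"ev's theorem are in \cite{Sp}. We give a proof of the one we use.
\end{block}

\begin{pro}\label{mnev}
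Let $V$ be a nonempty affine scheme of finite type over $\ZZ$. There are a realization scheme $\mathcal{A}$, of arrangements with only double and triple points, and a smooth surjective morphism $\mathcal{A}\to V$. One may choose them so that two $k$-points of $\mathcal{A}$ which differ only in the numbering of the lines have the same image.
\end{pro}

\begin{proof}
Choose a smooth surjection $\mathcal{R}(M)\to V$. Let $\mathcal{T}\to\mathcal{R}(M)$ be the $(\PP^1)^{2n}$-bundle which parameterizes points $P_1,\dots,P_n$ together with two lines $\alpha_i,\beta_i$ through each $P_i$. Let $\gamma_{ij}=(\alpha_i\times\alpha_j)\times(\beta_i\times\beta_j)$ be the line joining $\alpha_i\cap\alpha_j$ and $\beta_i\cap\beta_j$. Desargues' theorem is the following polynomial identity with integer coefficients (see \cite{St} Chapter~3):
\begin{equation}\label{des}
[\gamma_{ij},\gamma_{jl},\gamma_{il}]=\pm[\alpha_i,\alpha_j,\alpha_l]\,[\beta_i,\beta_j,\beta_l]\,
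[\alpha_i\times\beta_i,\alpha_j\times\beta_j,\alpha_l\times\beta_l].
\end{equation}
Fix a $k$-point of $\mathcal{R}(M)$ and choose the $\alpha_i,\beta_i$ general. We claim that the lines $\alpha_i,\beta_i,\gamma_{ij}$ are distinct, and that the concurrent triples are exactly
\begin{equation}\label{triples}
\{\alpha_i,\alpha_j,\gamma_{ij}\},\quad\{\beta_i,\beta_j,\gamma_{ij}\},\quad
\{\gamma_{ij},\gamma_{jl},\gamma_{il}\}\ \text{ with $\{i,j,l\}$ dependent}.
\end{equation}
When $\alpha_i,\beta_i$ vary and the other $\alpha$'s and $\beta$'s are fixed, $\gamma_{ij}$ is a general line of the plane. In particular it misses $P_i$, and it differs from every line whose label does not contain $i$. Hence the lines are distinct. No three of the $\alpha$'s and $\beta$'s are concurrent, and \eqref{des} settles the triples $\{\gamma_{ij},\gamma_{jl},\gamma_{il}\}$.

In any other triple the $\gamma$'s, viewed as edges on the set of indices, form a nonempty forest. So the triple is $\{\gamma_{ij},\lambda,\lambda'\}$, where $i$ occurs in no other $\gamma$ of the triple. If neither or both of $\lambda,\lambda'$ belong to $\{\alpha_i,\beta_i\}$, then $\lambda\cap\lambda'$ does not move with $\alpha_i,\beta_i$, and $\gamma_{ij}$ misses it. Otherwise we may assume that $\lambda=\alpha_i$ and that $\lambda'$ does not move. Then $\gamma_{ij}\cap\lambda$ is a general point of $\alpha_j$, which lies on $\lambda'$ only if $\lambda'=\alpha_j$. This proves the claim.

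Two of the triples \eqref{triples} share at most one line. Thus they define a matroid $M'$ whose realizations have only double and triple points. On $\mathcal{R}(M')$ the lines $\gamma_{ij}$ are determined by the $\alpha$'s and $\beta$'s, and the first two factors on the right of \eqref{des} are invertible. Therefore $\mathcal{R}(M')$ is an open subscheme of $\mathcal{T}$. By the claim it surjects onto $\mathcal{R}(M)$.

Finally, choose some general points on each line of the arrangement, and add two general lines through each chosen point. The new realization scheme $\mathcal{A}$ is open in a tower of $\PP^1$-bundles over $\mathcal{R}(M')$ and surjects onto it. Each new line contains exactly one triple point. We choose the numbers of points so that the old lines contain pairwise different numbers of triple points, all $\geq2$. Then the unnumbered arrangement determines the old lines with their numbering.
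\end{proof}

The next lemma is an elementary case of the m\'ethode d'Horace \cite{Hi}.

\begin{lem}\label{horace}
Let $L=L_1+\dots+L_r$ be a sum of lines in $\PP^2_k$. Let $\Xi$ be a finite subscheme of the divisor $dL$ such that each $\Xi\cap L_i$ has length $\leq w$. Then $H^1(I_\Xi(\nu))=0$ for $\nu\geq w+dr$.
\end{lem}

\begin{proof}
Let $\Xi'\subset\Xi$ be the residual scheme with respect to $L_i$. In the exact sequence
\[
0\to I_{\Xi'}(\nu-1)\to I_\Xi(\nu)\to I_{\Xi\cap L_i,L_i}(\nu)\to0
\]
the last sheaf has no $H^1$ if $\nu\geq w$. After each line has been used $d$ times, the residual scheme is empty.
\end{proof}

\section{Plane curves with ordinary $d$-fold points}\label{s2}

Fix $d\geq3$. Consider the scheme of tuples $(C,z_1,\dots,z_t)$, where the $z_j$ are distinct points and $C$ is a plane curve with multiplicity $\geq d$ along each $z_j$. We let $t$ and $m=\deg C$ take all values. Let $\mathcal{V}_d$ be the locus where the $z_j$ are ordinary $d$-fold points of $C$ and $C$ has no other singular point. It is open: on the blow-up with exceptional curves $E_j$, the condition is that $C-d\sum E_j$ be smooth and transversal to the $E_j$.

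\begin{lem}\label{line}
Let $(C,z_1,\dots,z_t)\in\mathcal{V}_d(k)$ and let $\ell\subset C$ be a line. In every deformation $(C_A,z_{j,A})$ of this point over an Artin ring $A$, the curve $C_A$ contains a line which lifts $\ell$ and which contains all the sections $z_{j,A}$ with $z_j\in\ell$.
\end{lem}

\begin{proof}
By induction we may assume that such a line exists over $A'$, where $A\to A'$ is a small extension. Lift it to $A$. Choose affine coordinates in which the lifted line is $y=0$ and the sections in question are $(x_j,\eta_j)$. Then $\eta_j\in(\varepsilon)$. If $c$ is an equation of $C_A$, then $c(x,0)=\varepsilon g(x)$, with $g\in k[x]$ of degree $\leq m$.

Write the reduction of $c$ over $k$ as $yN(x,y)$. Since $C\in\mathcal{V}_d(k)$, the polynomial $N(x,0)$ has degree $m-1$ and is a constant multiple of $\prod_j(x-\bar x_j)^{d-1}$. From $c\in(x-x_j,y-\eta_j)^d$ and $\eta_j^2=0$ we obtain
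\begin{equation}\label{cong}
c(x,0)\equiv-\eta_j\theta_j(x-x_j)^{d-1}\mod (x-x_j)^d,
\end{equation}
where $\theta_j$ is the coefficient of $(x-x_j)^{d-1}(y-\eta_j)$ in $c$. This coefficient is a unit. It follows from \eqref{cong} that $g=-\lambda(x)N(x,0)$ with $\deg\lambda\leq1$. Hence
\[
c(x,\varepsilon\lambda(x))=\varepsilon g+\varepsilon\lambda N(x,0)=0.
\]
After replacing $y$ by $y-\varepsilon\lambda(x)$ we have $c(x,0)=0$, and then \eqref{cong} gives $\eta_j=0$.
\end{proof}

\begin{pro}\label{curves}
Let $\mathcal{A}$ be a realization scheme of arrangements with only double and triple points. Let $L\in\mathcal{A}(k)$ and suppose that $d-1$ is invertible in $k$. Then there are a scheme $\mathcal{W}$, a smooth morphism $\mathcal{W}\to\mathcal{A}$ with $L$ in its image, and an \'etale morphism $\mathcal{W}\to\mathcal{V}_d$. At every geometric point of $\mathcal{W}$ the arrangement consists of all the lines contained in the corresponding curve.
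\end{pro}

\begin{proof}
We use the same letter for a curve and for its equation. Let $L=L_1\cdots L_r$, let $\Sigma$ be the set of singular points of $L$, and let $\mu_s\in\{2,3\}$ be the multiplicity at $s\in\Sigma$. Take a general line as the line at infinity. Choose a large integer $n\equiv1-r \pmod{d-1}$. Since $\sum_{s\in L_i}(\mu_s-1)=r-1$, the numbers
\[
e_i=\frac{1}{d-1}\Big(n-\sum_{s\in\Sigma\cap L_i}(d-\mu_s)\Big)
\]
are integers. As $e_i\leq n/(d-1)$, for large $n$ we have
\begin{equation}\label{bound}
n-r\geq(d-2)e_i+2dr\qquad\text{for all $i$}.
\end{equation}

\emph{Step 1. There is a curve $K$ of degree $n$ such that all the singular points of $LK$ lie on $L$ and are ordinary of multiplicity $d$.}

Choose a polynomial $K_1$, independent of $n$, such that $LK_1$ has an ordinary $d$-fold point at every $s\in\Sigma$. Let $x$ be an affine coordinate on $L_i$. Put
\[
\varphi_i=\prod_{s\in\Sigma\cap L_i}(x-x(s))^{d-\mu_s},\qquad h_i=(L/L_i)^d|_{L_i}.
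\]
Then $K_1|_{L_i}=\varphi_ig_i$, where $g_i$ is a unit modulo $h_i$. Since $d-1$ is invertible, $g_i$ has a $(d-1)$-th root modulo $h_i$. Let $R_i$ be a general polynomial of degree $e_i$ congruent to this root. Its zeros are simple and lie outside $\Sigma$. We have $\varphi_iR_i^{d-1}-K_1|_{L_i}=h_iU_i$, with $\deg U_i\leq n-d(r-1)$. Extend $U_i$ to the plane without raising its degree, and put
\[
K_2=K_1+\sum_i(L/L_i)^dU_i.
\]
Then $K_2\equiv K_1$ modulo $\mm_s^d$ for $s\in\Sigma$, and $K_2|_{L_i}=\varphi_iR_i^{d-1}$. This polynomial has degree $n$, so $K_2$ does not meet $L$ at infinity.

Let $Q\subset L$ be the set of zeros of all the $R_i$. At $q\in Q$ the functions $x-x(q)$ and $L$ are local coordinates, and $K_2$ lies in the ideal $((x-x(q))^{d-1},L)$. By \eqref{bound} and Lemma~\ref{horace}, we may prescribe a polynomial $F_1$ of degree $\leq n-r$ modulo all the ideals $\mm_s^d$ and $\mm_q^{d-2}$. So we can arrange that $F_1\in\mm_s^d$ and $K_2+LF_1\in\mm_q^{d-1}$. Put
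\[
K=K_2+LF_1+L^{d-1}F_2,
\]
with $F_2$ general of degree $n-(d-1)r$.

At $s\in\Sigma$ we still have $K\equiv K_1$ modulo $\mm_s^d$. In the initial form of $K$ at $q$, the coefficient of $(x-x(q))^{d-1}$ is nonzero and that of $L^{d-1}$ is general. Since $d-1$ is invertible, this form has distinct linear factors, none of them equal to $L$. At a point of $\PP^2\setminus L$, being singular imposes three independent conditions on $F_2$, so $K$ is smooth outside $L$. This completes Step~1.

\emph{Step 2. The scheme $\mathcal{W}$ is smooth over $\mathcal{A}$.}

The points of $\Sigma$ extend to sections over $\mathcal{A}$. Consider the smooth $\mathcal{A}$-scheme which parameterizes a curve of degree $n$ and, for each $q\in Q$, a point on the corresponding line. Let $\mathcal{W}$ be the closed subscheme on which the curve has multiplicity $\geq d-\mu_s$ along each $s$ and multiplicity $\geq d-1$ along each $q$. Step~1 gives a point $w\in\mathcal{W}(k)$. Along the fiber over $L$, the differential of the equations at $w$ is
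\[
(\dot K,(\dot x_q)_q)\longmapsto\Big((\dot K\bmod\mm_s^{d-\mu_s})_s,\ (\dot K+\dot x_q\,\partial_xK\bmod\mm_q^{d-1})_q\Big),
\]
where $\partial_x$ is the derivative in the direction of the line through $q$. Let $\Xi$ be the scheme defined by the ideals $\mm_s^{d-\mu_s}$ and $k\cdot\partial_xK+\mm_q^{d-1}$. The differential is surjective if $H^1(I_\Xi(n))=0$.

The restriction of $\partial_xK$ to the line vanishes at $q$ to order exactly $d-2$. Hence $\Xi\cap L_i$ has length $\leq(d-2)e_i+dr$, and Lemma~\ref{horace} gives the vanishing. By the Jacobian criterion $\mathcal{W}\to\mathcal{A}$ is smooth at $w$.

\emph{Step 3. The scheme $\mathcal{W}$ is \'etale over $\mathcal{V}_d$.}

Near $w$, the curve $C=LK$ with the marked points $\Sigma\cup Q$ defines a morphism $\mathcal{W}\to\mathcal{V}_d$. Consider a deformation $C_A$ of the image of $w$. By Lemma~\ref{line} each $L_i$ lifts to a line $L_{i,A}\subset C_A$ through the corresponding sections. The lifting is unique, because there are at least two such sections. Three lines through a point of $\Sigma$ lift to lines through a common section, so the $L_{i,A}$ define an $A$-point of $\mathcal{A}$.

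For $i\neq j$ the form $L_{j,A}$ is not a zero divisor modulo $L_{i,A}$. Hence $C_A=L_AK_A$, with $K_A$ unique. Along each marked section the initial form of $L_A$ is a product of linear forms with nonzero reductions, so it is not a zero divisor either. Therefore $K_A$ has the multiplicities required in the definition of $\mathcal{W}$. Thus every deformation of the image of $w$ comes from exactly one deformation of $w$, and the morphism is \'etale at $w$.

Replace $\mathcal{W}$ by a small neighborhood of $w$. At any geometric point of it, a line contained in $K$ would contain at most $r$ singular points of $C$. B\'ezout's theorem would give $n+r-1\leq r(d-1)$, which is false for large $n$.
\end{proof}

Propositions~\ref{mnev} and~\ref{curves} together give the following.

\begin{cor}\label{Vd}
For $d\geq3$ the scheme $\mathcal{V}_d$ satisfies Murphy's law over $\ZZ[1/(d-1)]$.
\end{cor}

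\section{Construction of families of coverings from unstable bundles}\label{s3}

We fix $d\geq3$ and a point $(C,z_1,\dots,z_t)\in\mathcal{V}_d(k)$ with $t\geq1$. Let $m=\deg C$ and let $c$ be an equation of $C$.

\begin{block}\label{base}\emph{The base surface.}
We treat two choices of a morphism $\tau:Y\to\PP^2$ at the same time. Each belongs to a family with a smooth parameter scheme $\mathcal{Y}$.

\emph{Case I.} Here $k$ is arbitrary, $\tau$ is the identity of $\PP^2$, and $\mathcal{Y}=\Spec\ZZ$.

\emph{Case II.} Here $\mathrm{char}\,k\neq2$. Fix $b\geq\max(m+1,t+2)$; note that $b\geq4$. Let $\mathcal{Y}$ be the scheme over $\ZZ[1/2]$ of forms $g$ of degree $2b$ which define smooth curves. Let $Y$ be the double plane $w^2=g$, for some $g\in\mathcal{Y}(k)$ which vanishes at none of the $z_j$.

Let $\OO_Y(1)=\tau^*\OO(1)$, and let $Z\subset Y$ consist of \emph{one} point over each $z_j$. The curve $\tau^*C$ is reduced and has ordinary $d$-fold points at $Z$. In Case~II we have $\tau_*\OO_Y=\OO\oplus\OO(-b)$. So in both cases
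\begin{equation}\label{Y}
\begin{aligned}
&H^1(\OO_Y)=0,&&H^0(\OO_Y(m))=H^0(\OO_{\PP^2}(m)),\\
&H^1(\tau^*T_{\PP^2})=0,\qquad&&H^0(\tau^*T_{\PP^2})=H^0(T_{\PP^2}).
\end{aligned}
\end{equation}
In Case~II we also have $\omega_Y=\OO_Y(b-3)$ and $b-3\geq t-1$, whence
\begin{equation}\label{canon}
H^1(I_Z\otimes\omega_Y)=0\qquad\text{(Case II).}
\end{equation}
\end{block}

\begin{block}\label{bundle}\emph{The bundle.}
Let $a\geq t+2$ be such that $H^1(\OO_Y(a))=H^2(\OO_Y(a))=0$. Then
\[
\Ext^1(I_Z,\OO_Y(a))=H^0(\mathcal{E}xt^1(I_Z,\OO_Y(a)))\cong k^t.
\]
By Serre's construction, a class with all coordinates nonzero gives a locally free extension
\begin{equation}\label{ext}
0\to\OO_Y(a)\overset{v}{\to}E\to I_Z\to0.
\end{equation}
Since $Z$ is a local complete intersection, $S^jI_Z=I_Z^j$, and there are exact sequences
\begin{equation}\label{sym}
0\to S^{j-1}E(a)\overset{v}{\to}S^jE\to I_Z^j\to0.
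\end{equation}
Thus $S^jE$ is an iterated extension of the sheaves $I_Z^i((j-i)a)$, $0\leq i\leq j$. Put $G=\omega_Y\otimes S^{d-2}E(a+m)$. We take $a$ so large that the following hold.
\begin{itemize}
\item[(A)] $H^1(S^{d-1}E(a+m))=0$, and the sections of $S^{d-1}E(a+m)$ generate its 1-jets at every point.
\item[(B)] $G$ is the tensor product of a globally generated sheaf and a very ample invertible sheaf.
\item[(C)] $H^2(G)=H^1(\Omega_Y\otimes G)=H^2(\tau^*\Omega_{\PP^2}\otimes G)=0$. If $d\geq4$, then also $H^1(\omega_Y\otimes S^{d-4}E(2a+m))=0$.
\end{itemize}
This is possible although $E$ depends on $a$. Indeed, each sheaf above is an iterated extension of sheaves $\mathcal{F}(\nu)$, with $\nu\geq a$ and with $\mathcal{F}$ in a finite list independent of $a$. So Serre's theorems apply.
\end{block}

Let $\rho:P=\mathbf{P}(E)\to Y$ be the projection and let $\xi=\OO_P(1)$. A section $f\in H^0(S^dE(m))$ defines a divisor $X_f\subset P$. By (A) and \eqref{sym}, the sections $f$ which map to $c\in H^0(I_Z^d(m))$ form a nonempty affine space with direction $v\cdot H^0(S^{d-1}E(a+m))$.

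Suppose $\mathrm{char}\,k\neq2,3$. We call a smooth triple plane \emph{general} if it is locally given by an equation $z^3+pz+q=0$ such that $p,q$ are local coordinates at each of their common zeros.

\begin{pro}\label{exist}
Let $f$ be general among the sections which map to $c$. Then $X=X_f$ is smooth and connected, $\pi=\rho|_X:X\to Y$ is finite and flat of degree $d$, and $\omega_X$ is very ample. In Case~I, if $d=3$ and $\mathrm{char}\,k\neq2,3$, then $\pi$ is a general triple plane.
\end{pro}

\begin{proof}
At $z\in Z$ the sequence \eqref{ext} identifies $E\otimes k(z)$ with $\mm_z/\mm_z^2$, and $f(z)$ with the initial form of $c$. This form has distinct factors, so $\pi$ is finite and \'etale over a neighborhood of $Z$.

Outside $Z$, complete $v$ to a local basis $u,v$ of $E$ with $u\mapsto1\in I_Z$. Then
\[
f=cu^d+c_1u^{d-1}v+\dots+c_dv^d.
\]
By (A), the 1-jets of $c_1,\dots,c_d$ at any given point take arbitrary values as $f$ varies. Since $d\geq3$, these coefficients have no common zero for general $f$, so $\pi$ is finite and flat. At a point of the threefold $P$ where $v\neq0$, being singular imposes four independent conditions on $f$. A singular point of $X$ with $v=0$ lies over a singular point of $\tau^*C$ at which $c_1=0$. There are finitely many singular points of $\tau^*C$, so this does not happen for general $f$. Hence $X$ is smooth.

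We have $\omega_P(X)=\xi^{d-2}\otimes\rho^*\omega_Y(a+m)$. Its direct image is $G$, so it is very ample by (B). Relative duality gives an exact sequence
\begin{equation}\label{tsch}
0\to\OO_Y\to\pi_*\OO_X\to\omega_Y\otimes G^\vee\to0.
\end{equation}
Since $H^2(G)=0$, the surface $X$ is connected.

For the last statement, a triple root of $f$ over a point of $C\setminus Z$ requires $c_1=c_2=0$. These are two conditions along a curve, so there is no such point. Outside $C$ we may divide by $c$ and complete the cube. The resulting $p,q$ have arbitrary 1-jets, and $p=q=dp\wedge dq=0$ is a condition of codimension three. So it holds nowhere.
\end{proof}

\begin{block}\label{stacks}\emph{The parameter spaces.}
Let $\mathcal{P}$ be the algebraic stack whose objects over a scheme $S$ are triples $(Y_S,E_S,f_S)$. Here $Y_S$ is given by an $S$-point of $\mathcal{Y}$, the sheaf $E_S$ is locally free of rank 2 on $Y_S$ with $\det E_S\cong\OO(a)$ locally on $S$, and $f_S\in H^0(S^dE_S(m))$. Proposition~\ref{exist} gives a point $o=(Y,E,f)$. We replace $\mathcal{P}$ by a connected open neighborhood of $o$ on which the conclusions of that proposition hold and $h^0(E(-a))\leq1$. Note that $h^0(E(-a))=1$ at $o$. We obtain morphisms
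\[
\mathcal{P}\to\mathcal{M},\qquad\mathcal{P}\to\mathcal{H},
\]
where $\mathcal{H}=\mathcal{H}_d$ in Case~I and $\mathcal{H}=\mathcal{H}_{2d}$ in Case~II.

By \cite{Gr} Th\'eor\`eme~7.7.6 there is a coherent sheaf $\mathcal{Q}$ on $\mathcal{P}$ such that $H^0(E_S(-a))=\mathrm{Hom}(\mathcal{Q}_S,\OO_S)$ for every $S\to\mathcal{P}$. Its fibers have dimension $\leq1$. Hence $\mathcal{P}'=\mathbf{P}(\mathcal{Q})$ is a closed substack of $\mathcal{P}$. It classifies the triples together with a section $v$ of $E_S(-a)$ which is nonzero on every fiber, given locally on $S$ and up to a unit.
\end{block}

\begin{lem}\label{flag}
In Case~I we have $\mathcal{P}'_{\red}=\mathcal{P}_{\red}$. In Case~II we have $\mathcal{P}'=\mathcal{P}$ near $o$.
\end{lem}

\begin{proof}
\emph{Case I.} We must show that $H^0(E(-a))\neq0$ for every rank 2 bundle $E$ on $\PP^2$ with $c_1=a$ and $c_2=t$. We have $\chi(E(-1))=\binom{a+1}{2}-t>0$, and $H^2(E(-1))$ is dual to $H^0(E(-a-2))$. So the largest $j$ with $H^0(E(-j))\neq0$ satisfies $j\geq1$. A nonzero section of $E(-j)$ has finitely many zeros, whence
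\[
0\leq c_2(E(-j))=t-j(a-j).
\]
Since $a-1>t$, this excludes $1\leq j\leq a-1$. Thus $j\geq a$.

\emph{Case II.} Since $E^\vee\cong E(-a)$, the space $H^1(E(-a))$ is dual to $H^1(E\otimes\omega_Y)$. The latter is zero by \eqref{ext} and \eqref{canon}. By cohomology and base change, $\mathcal{Q}$ is invertible near $o$.
\end{proof}

\begin{block}
Near $o$, the zero scheme of $v$ is finite and \'etale of degree $t$ over $\mathcal{P}'$. Numbering its points gives an \'etale morphism $\mathcal{U}\to\mathcal{P}'$ and a point of $\mathcal{U}$, again denoted by $o$. Locally on $\mathcal{U}$, the Koszul complex of $v$ gives the sequences \eqref{ext} and \eqref{sym}. By \eqref{Y}, the image of $f$ in $I_Z^d(m)$ is the equation of a plane curve. Since $\tau$ is \'etale along $Z$, this curve has multiplicity $\geq d$ along the images of the $t$ sections. After shrinking $\mathcal{U}$ we obtain a morphism $\mathcal{U}\to\mathcal{V}_d$, which takes $o$ to $(C,z_1,\dots,z_t)$.
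\end{block}

\begin{lem}\label{toV}
The morphism $\mathcal{U}\to\mathcal{V}_d$ is smooth at $o$.
\end{lem}

\begin{proof}
Let $A\to A'$ be a small extension. Let $(Y',E',v',f')$ be a deformation of $o$ over $A'$, and suppose that its image in $\mathcal{V}_d$ is lifted to $A$. Choose an equation $c_A$ of the lifted curve which reduces to the image of $f'$. Lift $Y'$ to a point $Y_A$ of $\mathcal{Y}$. The marked sections of $\PP^2_A$ determine a lifting $Z_A\subset Y_A$ of the zero scheme of $v'$, because $\tau$ is \'etale there.

As in \S\ref{bundle}, the module $\Ext^1(I_{Z_A},\OO(a))$ is free of rank $t$ over $A$, compatibly with reduction. Lifting the class of $E'$ gives an extension $E_A$. It is flat over $A$, hence locally free. By (A) and \eqref{sym}, $c_A$ is the image of some $f_A\in H^0(S^dE_A(m))$. The difference between $f'$ and the reduction of $f_A$ lies in $v'\cdot H^0(S^{d-1}E'(a+m))$. It lifts to $A$, again by (A). So we can correct $f_A$ to make it reduce to $f'$.
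\end{proof}

The following proof uses Horikawa's costability argument \cite{Ho}.

\begin{pro}\label{toH}
The morphisms $\mathcal{P}\to\mathcal{M}$ and $\mathcal{P}\to\mathcal{H}$ are smooth at $o$.
\end{pro}

\begin{proof}
We first show that $H^2(P,T_P(-X))=0$. This space is dual to $H^1(\Omega_P\otimes\omega_P(X))$. The sheaf $\Omega_P$ is an extension of $\omega_{P/Y}=\xi^{-2}\otimes\rho^*\OO_Y(a)$ by $\rho^*\Omega_Y$. The subsheaf contributes $H^1(\Omega_Y\otimes G)$. The quotient contributes $H^1(\omega_Y\otimes S^{d-4}E(2a+m))$ if $d\geq4$, and nothing if $d=3$. These groups vanish by (C).

Let $A\to A'$ be a small extension. Let $(Y',E',f')$ be a deformation of $o$ over $A'$, with divisor $X'\subset P'=\mathbf{P}(E')$, and let $X_A$ be a lifting of $X'$. Consider the liftings of $P'$ together with an embedding of $X_A$ which extends that of $X'$. Since $P$ and $X$ are smooth, such liftings exist locally and any two are locally isomorphic. Their sheaf of automorphisms is $T_P(-X)$. By the vanishing above there is a global lifting $X_A\subset P_A$.

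We have $\rho_*\OO_P=\OO_Y$ and $R^1\rho_*\OO_P=0$. Hence $\rho_*\OO_{P_A}$ is the structure sheaf of a flat lifting $Y_A$ of $Y'$, and we get a morphism $\rho_A:P_A\to Y_A$. By \eqref{Y} the morphism $Y'\to\PP^2_{A'}$ lifts to $Y_A$. The lifting is an isomorphism in Case~I and a flat double covering in Case~II. So $Y_A$ is given by an $A$-point of $\mathcal{Y}$ which lifts the given $A'$-point.

The sheaf $\OO_{P'}(1)$ lifts to $P_A$. In Case~I this holds because $H^2(\OO_P)=0$. In Case~II its square $\omega_{P'/Y'}^{-1}\otimes\rho^*\OO(a)$ lifts and 2 is invertible, so the obstruction is zero. The direct image $E_A$ of the lifting is locally free and lifts $E'$, and $P_A=\mathbf{P}(E_A)$. Since $H^1(\OO_P)=H^1(\OO_Y)=0$, liftings of invertible sheaves are unique up to isomorphism. Therefore $\det E_A\cong\OO(a)$, and $X_A$ is defined by a section $f_A$ of $S^dE_A(m)$. After multiplication by a unit, $f_A$ reduces to $f'$. This proves that $\mathcal{P}\to\mathcal{M}$ is smooth at $o$.

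Suppose that we are given in addition a morphism $X_A\to\PP^2_A$ which lifts the one over $A'$. It differs from the morphism just constructed by an element of $H^0(X,\pi^*\tau^*T_{\PP^2})$. By \eqref{tsch}, (C) and \eqref{Y}, this space equals $H^0(T_{\PP^2})$. So the two morphisms differ by an automorphism of $\PP^2_A$ which is the identity over $A'$. We transport $(Y_A,E_A,f_A)$ by this automorphism. This proves that $\mathcal{P}\to\mathcal{H}$ is smooth at $o$.
\end{proof}

\section{Murphy's law for coverings and for cuspidal curves}\label{s4}

\begin{proof}[Proof of Theorem~\ref{t1}]
We may assume that $V$ is affine. Let $k$ be an algebraic closure of the residue field of $x\in V$. Propositions~\ref{mnev} and~\ref{curves} give smooth morphisms $V\leftarrow\mathcal{W}\to\mathcal{V}_d$ and a $k$-point $w$ of $\mathcal{W}$ over $x$. Apply Section~\ref{s3} to the image of $w$, using Case~I for (i) and Case~II for (ii). Let $\mathcal{N}$ be a small open neighborhood of $(w,o)$ in $\mathcal{W}\times_{\mathcal{V}_d}\mathcal{U}$. By Lemma~\ref{toV} both morphisms
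\[
V\longleftarrow\mathcal{N}\longrightarrow\mathcal{P}'
\]
are smooth.

In Case~II, Lemma~\ref{flag} and Proposition~\ref{toH} show that $\mathcal{N}$ is smooth over $\mathcal{H}_{2d}$ and over $\mathcal{M}$. For Case~I, recall that a smooth morphism induces a smooth morphism of the reduced stacks. By the same two results, $\mathcal{N}_{\red}$ is smooth over $V_{\red}$, over $(\mathcal{H}_d)_{\red}$ and over $\mathcal{M}_{\red}$. We take for $U$ a smooth atlas of $\mathcal{N}$ in Case~II, and of $\mathcal{N}_{\red}$ in Case~I. The sheaf $\omega_X$ is very ample by Proposition~\ref{exist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Take $d=3$ and Case~I in the preceding proof, with $V$ defined over $\ZZ[1/6]$. The triple plane is general by Proposition~\ref{exist}. By Proposition~\ref{wahl}, taking the branch curve defines an \'etale morphism from a neighborhood of this point of $\mathcal{H}_3$ to $\mathcal{C}$. Hence $\mathcal{N}_{\red}$ is smooth over $\mathcal{C}_{\red}$.
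\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $V_0$ be an affine scheme of finite type over $\ZZ[1/6]$ and let $x\in V_0(\Qbar)$. Construct $\mathcal{N}$ as in the proof of Theorem~\ref{t2}. We claim that the image in $V_0(\Qbar)$ of a point of $\mathcal{N}(\Qbar)$ is determined by its image in $\mathcal{H}_3$, and also by its image in $\mathcal{C}$.

Let $\pi:X\to\PP^2$ be the triple plane. The sheaf $\omega_X\otimes\pi^*\OO(3-2a-m)$ is the restriction of $\xi\otimes\rho^*\OO(-a)$ to $X$. We have
\[
H^1(P,\xi^{-2}\otimes\rho^*\OO(-a-m))=H^0(\OO_{\PP^2}(-2a-m))=0,
\]
so the sections of this restriction are the multiples of $v|_X$. The norm of $v|_X$ is a nonzero multiple of $c$. Thus $\pi$ determines the curve $C$. By Proposition~\ref{curves}, $C$ determines the unnumbered arrangement, and by Proposition~\ref{mnev} this determines the point of $V_0$.

It remains to see that the branch curve $B$ determines $\pi$. By \eqref{tsch} the Tschirnhausen module $\pi_*\OO_X/\OO$ is dual to $E(a+m)$. Let $\gamma_1,\gamma_2$ be the Chern classes of $E(a+m)$. Then $B$ has degree $2\gamma_1$ and has $\kappa=3\gamma_2$ cusps (\cite{Mi} \S10). Let $g(B)$ be its geometric genus, and put
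\[
\Delta=3\gamma_1+g(B)-1=2\gamma_1^2-3\gamma_2.
\]
Kulikov's theorem (\cite{Ku} Theorem~1) states that a generic complex covering of degree $N$ with branch curve $B$ is the only generic covering with this branch curve if $N>4\Delta/(2\Delta-\kappa)$. Here $\gamma_1^2-4\gamma_2=a^2-4t>0$. So $2\Delta-\kappa>0$, and the inequality for $N=3$ reads $4\gamma_1^2>15\gamma_2$, which holds. The claim is proved.

(i) We may assume that $V$ is smooth and affine. A model of $V$ over a number field, viewed as a $\mathbb{Q}$-scheme, spreads out to some $V_0$. Then $V$ is a connected component of $V_0\otimes\Qbar$. Choose $x\in V(\Qbar)$. Near its marked point the stack $\mathcal{N}\otimes\Qbar$ is smooth over $V$. So there is a smooth irreducible variety $U$ over $\mathcal{N}\otimes\Qbar$ which is smooth over both $V$ and $\mathcal{X}$. Its image in $\mathcal{X}$ is a dense open subset of an irreducible component $\mathcal{K}$. By the claim, $U\to V$ is constant on the fibers of $U\to\mathcal{K}$. As the characteristic is zero, it factors through a rational map $\mathcal{K}\dashrightarrow V$, which is dominant.

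(ii) Let $\sigma\neq1$ and choose an algebraic integer $\alpha$ with $\sigma(\alpha)\neq\alpha$. Take $V_0=\Spec\ZZ[1/6,\alpha]$, and let $x$ be the point $\alpha$. By the claim we get a map from the image of $\mathcal{N}(\Qbar)$ in $\mathcal{X}$ to $V_0(\Qbar)$. It is Galois equivariant, since $\mathcal{N}$ and its morphisms are defined over $\ZZ[1/6]$. It takes the value $\alpha$ on a dense open subset of the component $\mathcal{K}$ found in (i). Hence it takes the value $\sigma(\alpha)$ on a dense open subset of $\sigma(\mathcal{K})$. So $\sigma(\mathcal{K})\neq\mathcal{K}$.
\end{proof}

\begin{cor}
For every prime $p$ there is a smooth triple plane $X$ over $\overline{\mathbb{F}}_p$, with very ample canonical sheaf, such that the surface $X$ does not lift to any local domain of characteristic zero.
\end{cor}

\begin{proof}
It suffices to find $X$ such that $p$ is nilpotent on a neighborhood of $X$ in $\mathcal{M}$. For odd $p$, apply Theorem~\ref{t1}(i) with $d=3$ and $V=\Spec\mathbb{F}_p$.

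For $p=2$, let $C$ be the union of the seven lines of $\PP^2$ defined over $\mathbb{F}_2$. Its singular points are seven ordinary triple points. By Lemma~\ref{line}, a deformation of this point of $\mathcal{V}_3$ over $A$ gives a Fano configuration over $A$, and this forces $2=0$ in $A$. So $2=0$ on a neighborhood of the point. Now apply Case~I of Section~\ref{s3}, which holds in every characteristic.
\end{proof}

\begin{block}\label{example}\emph{Example.}
In Case~I the stacks $\mathcal{P}'$ and $\mathcal{P}$ can be different. Let $k=\mathbb{C}$, let $C$ consist of three concurrent lines, and let $a=3$. Thus $d=m=3$ and $t=1$. The sheaves $S^jE(j)$ and $\Omega_{\PP^2}\otimes E(3)$ are 0-regular. So (A), (B) and (C) hold, and $H^1(S^3E(3))=0$. Hence $\mathcal{P}$ is smooth over the stack of bundles, of relative dimension
\[
h^0(S^3E(3))=4+25+54+91=174.
\]
By Lemma~\ref{flag}, every nearby bundle is again an extension \eqref{ext}, and is determined by the point $Z$. Since $h^0(\End E)=11$, the stack of bundles has dimension $2-11=-9$ there. On the other hand $\chi(\End E)=9$ and $h^2(\End E)=h^0((\End E)(-3))=1$, so $h^1(\End E)-h^0(\End E)=-8$. Therefore the stack of bundles is singular at all these points. (Deformations of unstable bundles of rank 2 on $\PP^2$ are studied in \cite{Str}.)

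The bundle $E(6)$ has Chern classes 15 and 55. By Propositions~\ref{toH} and~\ref{wahl}, the family of curves of degree 30 with 165 cusps and no other singular point has a generically non-reduced component, of dimension 165.
\end{block}

\appendix
\section{A result of Wahl}\label{sA}

Wahl \cite{Wa} identified the deformations of a generic covering of the plane with the equisingular deformations of its branch curve, and this is used in \cite{Va}. We need the case of degree 3 over $\ZZ[1/6]$, for which we give a direct proof.

The scheme $\mathcal{C}$ represents the families of plane curves whose geometric fibers have no singular points except ordinary cusps, and whose relative singular scheme is flat over the base. Such curves are irreducible, since they are connected and unibranch. Over an Artin ring $A$, a deformation of a cusp is formally isomorphic to $y^2=x^3+\alpha x+\beta$. Its singular scheme is $\Spec A[x]/(3x^2+\alpha,\,2\alpha x+3\beta)$, which is flat if and only if $\alpha=\beta=0$. Consequently, if $\delta$ is a local equation of an equisingular lifting across a small extension, then $\delta+\varepsilon h$ is equisingular exactly when $h$ lies in the ideal generated by $\delta$ and its partial derivatives.

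\begin{pro}\label{wahl}
Taking the branch curve defines an \'etale morphism from the open substack of $\mathcal{H}_3[1/6]$ of general triple planes to $\mathcal{C}$.
\end{pro}

\begin{proof}
The branch curve $B$ has local equation $\delta=4p^3+27q^2$. At a common zero of $p,q$ these functions are relative coordinates, so we have a trivial family of cusps. Near any other point of $B$ the covering is, \'etale locally, the disjoint union of one sheet and of $w^2=\delta$. Since $X$ is smooth, $B$ is smooth there. So the morphism is defined.

Let $A\to A'$ be a small extension and let $X'$ be a deformation of a general triple plane over $A'$. Locally on $\PP^2$, every lifting of $X'$ is given by an equation $z^3+pz+q=0$. Fix one lifting. The others have coefficients $(p+\varepsilon\dot p,q+\varepsilon\dot q)$. A generator of trace zero which lifts the given one is unique up to adding $\varepsilon$ times a combination of $z$ and $z^2+2p/3$. Such a change adds to $(\dot p,\dot q)$ the corresponding combination of the rows of
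\[
\begin{pmatrix}2p&3q\\3q&-2p^2/3\end{pmatrix}.
\]
The determinant is $-\delta/3$. So the liftings have no nontrivial automorphisms, and their isomorphism classes form a torsor under the cokernel $T^1$ of this matrix. Since $T^1$ has projective dimension one and $\delta$ is reduced, $T^1$ is a torsion-free $\OO_B$-module of rank one.

The change of the branch curve is given by
\[
T^1\to\OO_B,\qquad(\dot p,\dot q)\mapsto12p^2\dot p+54q\dot q.
\]
The image is $(p^2,q)\OO_B$. This is the Jacobian ideal of $B$, both at the cusps and at the smooth points, where it is the unit ideal. The map is generically an isomorphism, so it is injective. Hence every equisingular lifting of the branch curve of $X'$ comes locally from a lifting of $X'$ which is unique up to a unique isomorphism. These local liftings glue, and the morphism is \'etale.
\end{proof}

\end{document}
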